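\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

\title{0-Hecke Modules, Inversions, and Ascent-Compatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Defant and Searles that every ascent-compatible subset of a Coxeter group spans a module of the $0$-Hecke algebra. We filter the regular representation by counting the inversions that lie in a certain set of reflections, and we find the desired module inside the associated graded module. As a consequence, we show that every module arising from ascent-compatibility is a direct sum of modules spanned by convex subsets of the left weak order.
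\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $0$-Hecke algebra $H_W(0)$ of a Coxeter system $(W,S)$ has many modules with combinatorial bases, on which each generator acts by negating a basis element, annihilating it, or sending it to another basis element. In type~$A$, such modules give rise to quasisymmetric functions through the characteristic map of Duchamp, Krob, Leclerc, and Thibon \cite{DKLT}. Examples include the weak Bruhat interval modules of Jung, Kim, Lee, and Oh \cite{JKLO}.

Searles \cite{Searles} found a condition on a set of permutations, called \emph{ascent-compatibility}, that guarantees that the set spans a module of this kind. Defant and Searles \cite[Theorem~3.1]{DS} generalized the condition and the theorem to arbitrary Coxeter groups. Their theorem was used by Bardwell and Searles \cite{BS} to define weak Bruhat interval modules in all finite types. More recently, Kim and Searles \cite{KS} stated its analogue for right modules in their work on type-$B$ poset modules, referring to the argument in \cite{DS} for the proof.

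The proofs in \cite{Searles} and \cite{DS}, which are the only ones we know of, check the braid relations directly on the span of an ascent-compatible set $X$. This requires following an alternating product of operators to see whether, and where, it leaves $X$. In \cite{DS}, the argument splits into cases according to the descents of the starting element and the step at which the product stalls or vanishes. A computation with dihedral reflections then matches a vanishing step on one side of the relation with a vanishing step on the other.

In Section~\ref{sec:ascent}, we prove the theorem for all Coxeter groups, finite or infinite, without checking any relation on the span of $X$. Ascent-compatibility says that there is a set $R$ of reflections such that an upward step from an element of $X$ leaves $X$ exactly when it creates an inversion in $R$. Counting the inversions in $R$ filters the regular representation, and the steps that leave $X$ become $0$ in the associated graded module. The relations are therefore inherited from the regular representation, where no step vanishes and they can be checked in a few lines. We include this check in Section~\ref{sec:prelim}, so the whole proof uses only two textbook facts about Coxeter groups. The grading also decomposes the module into summands spanned by convex sets.

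Obtaining combinatorial $0$-Hecke modules as subquotients is a familiar technique. The closest instance that we know of is in \cite[Sections~2 and~3]{BS}, where Bardwell and Searles, following Huang \cite[Theorem~3.2]{Huang}, filter projective modules according to right descent sets, and where they also take quotients of interval modules by upper order ideals. Right descents are the inversions that are simple reflections. Our contribution is the observation that filtering by inversions in an arbitrary set of reflections accounts for every ascent-compatible set.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coxeter groups}

We use the notation of \cite{DS}. Throughout, $(W,S)$ is a Coxeter system with length function $\ell$, and $m(s,t)$ is the order of $st$ for $s,t\in S$. The alternating product $\cdots\gamma\delta$ with $r$ factors is denoted $[\gamma\vert\delta]_r$. For $w\in W$, the elements of $\Des(w)=\{s\in S:\ell(sw)<\ell(w)\}$ are the \dfn{descents} of $w$, and the other elements of $S$ are its \dfn{ascents}. The conjugates of elements of $S$ are the \dfn{reflections}, and $\Inv(w)$ is the finite set of (right) \dfn{inversions} of $w$, that is, of reflections $r$ with $\ell(wr)<\ell(w)$.

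We need two standard facts. The first \cite[Section~1.4]{BB} is that
\begin{equation}\label{eq:inv}
\Inv(sw)=\Inv(w)\sqcup\{w^{-1}sw\}\qquad\text{whenever $s$ is an ascent of $w$.}
\end{equation}
The second is parabolic factorization in rank $2$ \cite[Section~2.4]{BB}. Suppose $s\neq t$ and $m=m(s,t)<\infty$. Each coset $\langle s,t\rangle w$ of the dihedral group $\langle s,t\rangle$ has a unique shortest element $w_{\min}$, and $\ell(yw_{\min})=\ell(y)+\ell(w_{\min})$ for all $y\in\langle s,t\rangle$. Hence the coset has a unique longest element $w_{\max}=[s\vert t]_mw_{\min}$. This element has length $\ell(w_{\min})+m$, and it is the only element of the coset that has both $s$ and $t$ as descents.

\subsection{0-Hecke algebras and the regular representation}

The \dfn{$0$-Hecke algebra} $H_W(0)$ is the $\mathbb C$-algebra presented by generators $\pi_s$ for $s\in S$ and relations
\[\pi_s^2=-\pi_s\qquad\text{and}\qquad[\pi_s\vert\pi_t]_{m(s,t)}=[\pi_t\vert\pi_s]_{m(s,t)}\quad\text{for $s\neq t$ with $m(s,t)<\infty$}.\]
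For $X\subseteq W$, let $\mathbb CX$ be the vector space with basis $X$. Define linear operators $T_s$ on $\mathbb CW$ by
\[T_s(w)=\begin{cases}-w&\text{if }s\in\Des(w)\\ sw&\text{if }s\notin\Des(w).\end{cases}\]
The next lemma is classical (see \cite[Chapter~7]{Humphreys}), and the module it describes is the regular representation. We prove it to keep the argument self-contained.

\begin{lemma}\label{lem:regular}
Letting $\pi_s$ act as $T_s$ makes $\mathbb CW$ an $H_W(0)$-module.
\end{lemma}

\begin{proof}
Up to sign, $T_s(w)$ is an element that has $s$ as a descent. Hence $T_s^2=-T_s$.

Suppose $s\neq t$ and $m=m(s,t)<\infty$, and apply the factors of $[T_s\vert T_t]_m$ to $w$ one at a time. Each factor either changes the sign or moves to an element of $\langle s,t\rangle w$ that is longer by $1$. After the first factor, the current element has $t$ as a descent, so it is longer than $w_{\min}$. Each later factor increases the length unless $w_{\max}$ has been reached, because the generator just used is a descent and only $w_{\max}$ has both descents. The remaining $m-1$ factors therefore bring us to $w_{\max}$. Exactly $\ell(w_{\max})-\ell(w)$ of the $m$ factors increased the length, so
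\[[T_s\vert T_t]_m(w)=(-1)^{m-\ell(w_{\max})+\ell(w)}\,w_{\max}.\]
The right-hand side is symmetric in $s$ and $t$.
\end{proof}

\section{Ascent-Compatibility}\label{sec:ascent}

Following \cite{DS}, we call a set $X\subseteq W$ \dfn{ascent-compatible} if
\[su\in X\iff tv\in X\]
whenever $s$ is an ascent of $u\in X$, $t$ is an ascent of $v\in X$, and $u^{-1}su=v^{-1}tv$. The following is \cite[Theorem~3.1]{DS}.

\begin{theorem}\label{thm:main}
Let $X$ be an ascent-compatible subset of an arbitrary Coxeter group $W$. Then $\mathbb CX$ is an $H_W(0)$-module under the action given, for $s\in S$ and $x\in X$, by
\begin{equation}\label{eq:action}
\pi_s(x)=\begin{cases}
-x&\text{if }s\in\Des(x)\\
0&\text{if }s\notin\Des(x)\text{ and }sx\notin X\\
sx&\text{if }s\notin\Des(x)\text{ and }sx\in X.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Let
\[R=\{v^{-1}tv: v\in X,\ t\in S\setminus\Des(v),\ tv\notin X\},\qquad\text{and let}\qquad h(w)=\lvert\Inv(w)\cap R\rvert\quad\text{for }w\in W.\]
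Suppose $s$ is an ascent of $x\in X$. If $sx\notin X$, then $x^{-1}sx\in R$ by definition. If $sx\in X$, then $x^{-1}sx\notin R$ by ascent-compatibility. Thus, \eqref{eq:inv} gives
\begin{equation}\label{eq:jump}
h(sx)=\begin{cases}h(x)+1&\text{if }sx\notin X\\ h(x)&\text{if }sx\in X.\end{cases}
\end{equation}

By \eqref{eq:inv}, we also have $h(sw)\geq h(w)$ for every $w\in W$ and every ascent $s$ of $w$. Therefore, $\mathbf N_k=\operatorname{span}\{w\in W:h(w)\geq k\}$ is a submodule of the module $\mathbb CW$ from Lemma~\ref{lem:regular}. The $H_W(0)$-module $\bigoplus_{k\geq0}\mathbf N_k/\mathbf N_{k+1}$ has basis $\{\overline w:w\in W\}$, where $\overline w$ is the image of $w$ in $\mathbf N_{h(w)}/\mathbf N_{h(w)+1}$. Let $x\in X$. If $s$ is a descent of $x$, then $\pi_s\overline x=-\overline x$. If $s$ is an ascent of $x$, then $\pi_s\overline x=sx+\mathbf N_{h(x)+1}$, and by \eqref{eq:jump}, this is $0$ when $sx\notin X$ and $\overline{sx}$ when $sx\in X$. Hence $\{\overline x:x\in X\}$ is a basis of a submodule on which the action is \eqref{eq:action}.
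\end{proof}

\begin{example}\label{ex:S3}
Let $W=S_3$, with identity $e$ and simple generators $s$ and $t$, and let $X=\{e,s,t,sts\}$. The upward steps $e\to s$ and $e\to t$ stay in $X$ and create the inversions $s$ and $t$, respectively. The upward steps $s\to ts$ and $t\to st$ leave $X$, and both create the inversion $sts$. So $X$ is ascent-compatible, and $R=\{sts\}$. We have $\mathbf N_1=\operatorname{span}\{st,ts,sts\}$ and $\mathbf N_2=0$. The module $\mathbb CX$ is the direct sum of $\mathbf N_0/\mathbf N_1$ and the submodule of $\mathbf N_1$ spanned by $sts$.
\end{example}

The proof also gives information about the structure of $\mathbb CX$. The \dfn{left weak order} $\leq_\LL$ is the partial order on $W$ generated by the relations $w\leq_\LL sw$ for $s\notin\Des(w)$. A set $Y\subseteq W$ is \dfn{convex} if $x\leq_\LL w\leq_\LL y$ and $x,y\in Y$ imply $w\in Y$. Ascent-compatible sets need not be convex, as was observed in \cite{DS} and as Example~\ref{ex:S3} shows. However, their modules always split into convex pieces.

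\begin{corollary}\label{cor:convex}
Let $X\subseteq W$ be ascent-compatible, let $h$ be as in the proof of Theorem~\ref{thm:main}, and let $X_k=\{x\in X:h(x)=k\}$. Then
\[\mathbb CX=\bigoplus_{k\geq0}\mathbb CX_k\]
as $H_W(0)$-modules. Each $\mathbb CX_k$ is isomorphic to a subquotient of the regular representation, and each $X_k$ is convex.
\end{corollary}

\begin{proof}
By \eqref{eq:jump}, each $\mathbb CX_k$ is a submodule of $\mathbb CX$, and the map $x\mapsto\overline x$ embeds it in $\mathbf N_k/\mathbf N_{k+1}$. Now suppose $x\leq_\LL w\leq_\LL y$ with $x,y\in X_k$, and choose a sequence of upward steps from $x$ to $w$. Since $h$ is weakly increasing and $h(x)=h(y)=k$, it equals $k$ all along this sequence. By \eqref{eq:jump}, none of the steps leaves $X$, so $w\in X_k$.
\end{proof}

\end{document}
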